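\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist{itemsep=0pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pL}{\mathrm{L}}
\newcommand{\pU}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

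\begin{document}
\title{A nearly cubic bound for the index of the soluble radical\\ in terms of eventual orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group in which, for every $2$-element $u$, the map $g\mapsto[g^{-u},g]$ has at most $\kappa$ cycles other than $\{1\}$, where $\kappa\ge1$. Popovi\'c and Wilson bounded the index of the soluble radical of $G$ by $\kappa^{200+\log\log\kappa}$ and left open the existence of a polynomial bound. We prove that the index is at most $\kappa^4$, and at most $\kappa^{3+o(1)}$. It is at most $\kappa^3$ unless a group $\pL_2(q)$ with $q$ odd is a composition factor.
\smallskip

\noindent AMS classification (2020): 20D10, 20D05, 20F45
\end{abstract}

\section{Introduction}

Bray, Wilson and Wilson \cite{BWW} showed in 2005 that solubility of a finite group $G$ can be detected by iterating the maps
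$$\theta_u\colon G\to G,\qquad \theta_u(g)=[g^{-u},g]=g^ug^{-1}g^{-u}g\qquad(u\in G).$$
Let $\Theta_G(u)$ be the set of periodic points of $\theta_u$. Following Popovi\'c and Wilson \cite{PW}, we call the cycles of $\theta_u$ other than $\{1\}$ its \emph{eventual orbits}, and denote their number by $\beta_G(u)$. In this language, \cite{BWW} says that $G$ is soluble precisely when all the numbers $\beta_G(u)$ vanish.

The main theorem of \cite{PW} is a quantitative version: if $\beta_G(u)\le\kappa$ for all $2$-elements $u$, then the soluble radical $\rR(G)$ has index at most $\kappa^{200+\log\log\kappa}$. The question whether a polynomial bound holds is raised there, and we know of no later improvement. We answer the question, with a small exponent.

Let $\cE$ be the family of groups $\pL_2(q)$ with $q\ge11$ odd. Write $\lambda(G)$ for the least common multiple of the integers $f$ such that a member $\pL_2(p^f)$ of $\cE$, with $p$ prime, is a factor of the socle of $G/\rR(G)$. If there is no such factor, $\lambda(G)=1$. Logarithms are natural.

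\begin{theorem}\label{main}
Let $G$ be a finite group and $\kappa\ge1$. Assume that $\beta_G(u)\le\kappa$ for every $2$-element $u$ with $u^2\in\rR(G)$. Then the following hold.
\begin{enumerate}
\item[\rm(a)] $|G:\rR(G)|\le\kappa^4$.
\item[\rm(b)] $|G:\rR(G)|\le11\lambda(G)\kappa^3$, and if $\kappa$ exceeds an absolute constant then
$$|G:\rR(G)|\le\kappa^3\exp\sqrt{\log\kappa\,\log\log\kappa}.$$
\item[\rm(c)] $|G:\rR(G)|\le\kappa^3$ if the socle of $G/\rR(G)$ has no factor in $\cE$.
\end{enumerate}
\end{theorem}

For almost simple groups the exponent obtained in \cite{PW} is $200$. Outside $\cE$ we replace it by $3$, using only involutions.

\begin{theorem}\label{simple}
Every non-abelian finite simple group $S\notin\cE$ has an involution $u$ such that $|\Aut(S)|\le\beta_S(u)^3$.
\end{theorem}

For the groups in $\cE$ we determine the number of eventual orbits, up to a factor $4$, in terms of a single polynomial map. Put
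$$F(a,b)=\big((2+Rb)^2,\;R^2ab\big),\qquad\text{where }R=a+b-4,$$
and let $\nu(q)$ be the number of cycles of $F$ that consist of pairs of non-zero squares of $\F_q$. For $q$ odd, define $\eps=\pm1$ by $q\equiv\eps\pmod4$.

\begin{theorem}\label{plane}
Let $q\ge7$ be odd and let $u$ be an involution in $S=\pL_2(q)$. Then $\nu(q)\ge1$ and
$$\tfrac12(q-\eps)\nu(q)\le\beta_S(u)\le2(q-\eps)\nu(q).$$
\end{theorem}

This shows what any further improvement would entail. Let $q=p^f\equiv\pm3\pmod8$ and $G={\rm P\Sigma L}_2(q)$. Then $|G|=\frac12fq(q^2-1)$, and all non-trivial $2$-elements are conjugate to $u$, so we may take $\kappa=2(q+1)\nu(q)$. Hence a bound $O(\kappa^c)$ with $c<3$ would force $\nu(q)\gg q^{3/c-1}$ for all these $q$, and removing $\lambda(G)$ from (b) would force $\nu(q)\gg f^{1/3}$. A random map on $q^2$ points has on average only $O(\log q)$ cycles \cite{Kr}. We therefore expect the exponent $3$ to be optimal, but we have not proved this, nor have we proved the bound $\kappa^3$ for all groups. Unconditionally, the group $\Sym_5$ shows that the exponents in (a) and (c) cannot be less than $\log120/\log8>2.3$; see Section~3.

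The proofs use the classification of the finite simple groups, but no new machine computation.

\section{Preliminary results and reductions}

It is convenient to count orbits of $\theta_u^4$, since the resulting loss of a factor $4$ occurs only once in a direct product. Let $\gamma_G(u)$ be the number of orbits of $\theta_u^4$ on $\Theta_G(u)\setminus\{1\}$, and let $\gamma(G)$ be its maximum over the involutions $u\in G$. An eventual orbit of length $\ell$ contributes $\gcd(\ell,4)$, so $\gamma_G(u)\le4\beta_G(u)$. The first two lemmas adapt \cite[Lemmas 1 and 2]{PW}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(a)] If $H\le G$ then $\gamma(H)\le\gamma(G)$. Also $\gamma(G_1\times G_2)\ge\gamma(G_1)\gamma(G_2)$.
\item[\rm(b)] For $K\trianglelefteq G$, the natural map $\Theta_G(u)\to\Theta_{G/K}(uK)$ is surjective. It is bijective if $K$ is central.
\item[\rm(c)] The set $\Theta_G(u)$ lies in every term of the derived series of $G$. All elements $x$ of an eventual orbit give the same subgroup $\langle u,x\rangle$, and this subgroup is non-soluble.
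\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. In (b), iterating $\theta_u$ on any lift of a periodic point leads to a cycle lying over the given cycle; and if $K$ is central then $\theta_u(g)$ depends only on $gK$. For (c), note that $\theta_u$ maps each normal subgroup into its derived subgroup and that $\theta_u(x)\in\langle u,x\rangle$.
\end{proof}

For $u\in L$, let $\gamma_L^*(u)$ count those orbits of $\theta_u^4$ on $\Theta_L(u)\setminus\{1\}$ whose elements generate $L$ together with $u$. Put $\mu_L(u)=\gamma_L^*(u)/|\rC_{\Aut(L)}(u)|$. If $u$ represents the only class of involutions of $L$, we write $\gamma^*(L)$ and $\mu(L)$.

\begin{lemma}\label{count}
\begin{enumerate}
\item[\rm(a)] If $u\in L\le G\trianglelefteq A$ with $A$ finite, then
$$\gamma_G(u)\ge|\rC_A(u):\rC_A(u)\cap\rN_A(L)|\,\gamma_L^*(u)\ge\mu_L(u)\,|\rC_A(u):\rC_A(L)|.$$
\item[\rm(b)] Let $C\le\rC_{\Aut(G)}(u)$, and let $1\ne x\in\Theta_G(u)$ have trivial stabilizer in $C$. Then the stabilizer in $C$ of the eventual orbit of $x$ is cyclic. If its order is $h$, the images of this orbit under $C$ contribute at least $|C|\gcd(h,4)/h$ to $\gamma_G(u)$.
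\end{enumerate}
\end{lemma}

\begin{proof}
Automorphisms fixing $u$ commute with $\theta_u$. Thus each $\rC_A(u)$-conjugate of $L$ supplies $\gamma_L^*(u)$ orbits, and different conjugates supply different orbits. Since $(\rC_A(u)\cap\rN_A(L))/\rC_A(L)$ embeds in $\rC_{\Aut(L)}(u)$, (a) follows.

In (b) the stabilizer acts faithfully on a cycle of $\theta_u$ and commutes with $\theta_u$. So it is cyclic and $h$ divides the length of the cycle. The cycle has $|C|/h$ images.
\end{proof}

An involution in $\Alt_5$ has four eventual orbits of length $2$, made of elements of order $3$, and four of length $4$, made of elements of order $5$ \cite[Section 1]{PW}. Hence $\gamma(\Alt_5)=\gamma^*(\Alt_5)=24$ and $\mu(\Alt_5)=3$.

The next three estimates are proved in Sections 3--6. The last of them implies Theorem~\ref{simple}.

\begin{lemma}\label{alt}
Let $k\ge11$, let $B$ be a finite group, and let $Y$ be a normal subgroup of $B\wr\Sym_k$ containing the subgroup $\Alt_k$ of the top group. Then $\gamma(Y)^3\ge64\,k!\,|B|^{k+j}$ for an integer $j\ge\max(2,k/8)$.
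\end{lemma}

\begin{lemma}\label{L2}
Let $S_i=\pL_2(p_i^{f_i})\in\cE$ for $1\le i\le n$, with each $p_i$ prime, and let $\lambda={\rm lcm}(f_1,\dots,f_n)$. Then $\gamma(S_i)\ge\max(48f_i,3^{f_i})$ and
$$\prod_i6|\Aut(S_i)|\le\lambda\,\gamma(S_1\times\dots\times S_n)^3.$$
\end{lemma}

\begin{lemma}\label{all}
Every non-abelian finite simple group $S\notin\cE$ satisfies
\begin{equation}\label{goal}
\gamma(S)^3\ge64|\Aut(S)|.
\end{equation}
\end{lemma}

The term $\log\log\kappa$ in \cite{PW} comes from the permutations of the factors of the socle. To remove it we show that a large group of such permutations creates eventual orbits of its own. We need some facts about wreath products; for results related to (b), see \cite{GLie}.

\begin{lemma}\label{wreath}
Let $B$ be a finite group and $k\ge11$.
\begin{enumerate}
\item[\rm(a)] Let $N\le B^k$ be normalized by $\Alt_k$, and put $B_1=\{n_1\mid n\in N,\ n_2=1\}$. Then $|N|\le|B||B_1|^{k-1}$, and $[N,\Alt_k]$ contains
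$$N_1=\{(b_1,\dots,b_k)\in B_1^k\mid b_1\cdots b_k\in B_1'\}.$$
\item[\rm(b)] Suppose that $\Alt_{k-1}$ is not a section of $B$. If the image of $X\le B\wr\Sym_k$ in $\Sym_k$ contains $\Alt_k$, then $X$ contains a $B^k$-conjugate of $\Alt_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By $2$-transitivity, an element of $N$ with $n_2=1$ has all its coordinates in $B_1$. This gives the inequality. Take such an element $n$ with $n_1=b$. For a suitable $3$-cycle $\sigma$ on $\{1,2,3\}$, the element $m=n(n^\sigma)^{-1}$ has $m_1=b$ and $m_i=1$ for $i>3$. For a suitable $3$-cycle $\tau$ on $\{1,4,5\}$ we get $m(m^\tau)^{-1}=(b,1,1,b^{-1},1,\dots,1)$. So $[N,\Alt_k]$ contains all elements with entries $b,b^{-1}\in B_1$ in two places and $1$ elsewhere. Taking commutators, we see that it contains $(B_1')^k$, and hence $N_1$.

(b) We may take $X$ minimal subject to mapping onto $\Alt_k$. Then $X$ is perfect, and $N=X\cap B^k$ lies in the Frattini subgroup of $X$, so is nilpotent. Let $X_1$ be the stabilizer of the index $1$ and $\phi\colon X_1\to B$ the first coordinate map. After conjugation by an element of $B^k$ we have $X\le\phi(X_1)\wr\Alt_k$. So we may assume that $\phi$ is surjective, and must show that $B=1$. Since $B/\phi(N)$ is an image of $\Alt_{k-1}$, we have $B=\phi(N)$, and $B$ is nilpotent.

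If $B\ne1$, we may pass to a quotient and assume that $B$ has prime order. Then $\Alt_k$ normalizes $N$ and (a) applies. If $B_1=B$, the perfect group $X$ contains $N_1$ and lies in $N_1\Alt_k$. So $X=N_1\Alt_k$, contrary to minimality. If $B_1=1$, then $N$ has prime order and is central, so $X$ is the double cover of $\Alt_k$. But then $X_1$ is perfect and cannot map onto $B$.
\end{proof}

Let $M=\prod_{\omega\in\Omega}S_\omega$ be a direct product of non-abelian simple groups. For $M\le G\le\Aut(M)$ define
$$w(G)=|G|\prod_\Delta(|\Delta|+5),$$
where $\Delta$ runs over the orbits of $G$ on $\Omega$. Since $m+m'+5\le(m+5)(m'+5)$, refining the partition into orbits does not decrease the product over $\Delta$.

\begin{lemma}\label{reduce}
Such a group $G$ has a subgroup $S_1\times\dots\times S_a\times Y_1\times\dots\times Y_b$, with $a,b\ge0$ and with $S_1,\dots,S_a$ among the factors of $M$, such that
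$$w(G)\le\prod_{i=1}^a6|\Aut(S_i)|\;\prod_{i=1}^b\frac{\gamma(Y_i)^3}{64}.$$
\end{lemma}

\begin{proof}
We use induction on $|G|$. If $G$ acts trivially on $\Omega$, the subgroup $M$ will do. So suppose that the action is non-trivial. By induction we may assume that $w(H)<w(G)$ whenever $M\le H<G$.

\medskip\noindent\emph{Step} 1. In each orbit $\Delta$ with $|\Delta|>1$ choose a system of maximal blocks, say $k=k_\Delta\ge2$ blocks of size $d=d_\Delta\ge1$. Let $T$ be the primitive group induced on the blocks. Taking $H$ to be the kernel of this action gives
$$k!\ge|T|>\frac{(d+5)^k}{kd+5}\ge\frac{6^k}{k+5},$$
as the middle fraction increases with $d$. The outer inequality fails for $2\le k\le10$. Thus $k\ge11$ and $|T|>4^k$. By \cite{PS}, a primitive group of degree $k$ not containing $\Alt_k$ has order less than $4^k$; so $T\ge\Alt_k$. Moreover $d\le k-2$, since otherwise $|T|>(k+4)^{k-2}\ge k!$.

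\medskip\noindent\emph{Step} 2. Fix an orbit for which $k=k_\Delta$ is largest, and let $\pi\colon G\to\Sym_k$ be the action on its blocks. The last term $G_0$ of the derived series of $G$ induces the alternating group on each chosen block system. Let $\Omega_1$ be the union of those orbits on whose blocks $G_0$ acts with kernel $G_0\cap\ker\pi$. Each of them has $k$ blocks. As $\Aut(\Alt_k)=\Sym_k$, we can match blocks having the same stabilizer in $G_0$, and then $G$ acts on all these systems through $\pi$.

Write $M=M_1\times M_2$, where $M_1=\prod_{\omega\in\Omega_1}S_\omega$, and put $K=\rC_G(M_2)$. We claim that $\pi(K)\ge\Alt_k$. The kernels of $G_0$ on the block systems outside $\Omega_1$ differ from $G_0\cap\ker\pi$, and all these kernels have non-abelian simple quotients. So the subgroup of $G_0$ fixing all blocks outside $\Omega_1$ maps onto $\Alt_k$. Let $X$ be a minimal subgroup of it with this property. Then $X$ is perfect and has no proper subgroup of index less than $k$. All blocks have size less than $k$, so $X$ fixes $\Omega\setminus\Omega_1$ pointwise. Since the groups $\Out(S_\omega)$ are soluble, $X$ induces inner automorphisms on $M_2$. Thus $X\le KM_2$, and the claim follows.

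\medskip\noindent\emph{Step} 3. Let $S_\Delta$ be the isomorphism type of the factors in $\Delta$, and put
$$D=\prod_{\Delta\subseteq\Omega_1}S_\Delta^{d_\Delta},\qquad B=\prod_{\Delta\subseteq\Omega_1}\Aut(S_\Delta)\wr\Sym_{d_\Delta}.$$
Then $M_1\cong D^k$, and $\bar G=G/\rC_G(M_1)$ embeds in $B\wr\Sym_k$. As $K\cap\rC_G(M_1)=1$, we may regard $K$ as a normal subgroup of $\bar G$ containing $D^k$. By Step 1, $B/D$ has no section $\Alt_{k-1}$. Applying Lemma \ref{wreath}(b) to $K/D^k$, we may assume that $K$ contains the subgroup $\Alt_k$ of the top group.

Now apply Lemma \ref{wreath}(a) to $N=\bar G\cap B^k$. Here $D\le B_1$, and $Y=N_1\Alt_k$ lies in $K$ and is normal in $B_1\wr\Sym_k$. With $j$ as in Lemma \ref{alt},
$$|\bar G|\le k!\,|B_1|^k\,|B:D|,\qquad\gamma(Y)^3\ge64\,k!\,|B_1|^k\,|D|^j.$$
For $S=S_\Delta$ and $d=d_\Delta\le k-2$ we have $|\Out(S)|<|S|$ and
$$d!\,(kd+5)\le(k+5)^d\le(8j+5)^d\le60^{(j-1)d}.$$
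Hence $|\Out(S)|^d\,d!\,(kd+5)\le|S|^{dj}$. Multiplying over the orbits in $\Omega_1$ gives
$$|\bar G|\prod_{\Delta\subseteq\Omega_1}(|\Delta|+5)\le\gamma(Y)^3/64.$$
Finally, $G_2=\rC_G(M_1)$ satisfies $M_2\le G_2\le\Aut(M_2)$, and we have shown that $w(G)\le w(G_2)\gamma(Y)^3/64$. Since $G_2\times Y\le G$, induction completes the proof.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{main} from Lemmas \ref{alt}--\ref{all}]
Involutions of $G/\rR(G)$ lift to $2$-elements, so by Lemma \ref{basic}(b) we may assume that $\rR(G)=1\ne G$. Then $\gamma(G)\le4\kappa$. Apply Lemma \ref{reduce} with $M$ the socle of $G$.

In the resulting bound for $w(G)$, a factor $E$ that is either some $Y_i$ or some $S_i\notin\cE$ contributes at most $\frac6{64}\gamma(E)^3$, by Lemma \ref{all}. Under the hypothesis of (c) all factors are of this kind, and there is at least one. So $6|G|\le w(G)\le\frac6{64}(4\kappa)^3$, which is (c). In general, applying Lemma \ref{L2} to the factors $S_i\in\cE$ gives $6|G|\le\lambda(G)(4\kappa)^3$, whence $|G|\le11\lambda(G)\kappa^3$.

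For the other assertions we may suppose that the socle has factors $\pL_2(p_i^{f_i})$ in $\cE$. By Lemma \ref{L2},
$$4\kappa\ge\prod_i48f_i\ge48\lambda(G)\qquad\text{and}\qquad4\kappa\ge3^{\sum f_i}.$$
The first inequality gives (a). By Landau's theorem \cite{La}, positive integers with sum at most $n$ have least common multiple at most $\exp((1+o(1))\sqrt{n\log n})$. Taking $n=\log(4\kappa)/\log3$, and noting that $\log3>1$, we obtain the rest of (b).
\end{proof}

It remains to prove Theorem \ref{plane} and Lemmas \ref{alt}--\ref{all}. We go through the alternating groups, the groups of Lie type and the sporadic groups in turn.

\section{Alternating groups}

\begin{proof}[Proof of Lemma \ref{alt}, and of \eqref{goal} for alternating groups]
For $\Alt_5$ we have $24^3>64\cdot120$. Let $k=6m+t$ with $m\ge1$ and $0\le t\le5$. Embed $L=\Alt_5$ in $\Alt_k$ with $m$ orbits of length $6$, together with $t$ fixed points if $t\le4$, or one orbit of length $5$ if $t=5$. Let an involution $u\in L$ have $a$ transpositions and $c$ fixed points, and let $e$ be the number of orbits of $\langle u\rangle$ minus the number of orbits of $L$. Then
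$$\big(a,\ c,\ e,\ |\rC_{\Sym_k}(L)|\big)=\begin{cases}(2m,\ 2m+t,\ 3m,\ m!\,t!)&\text{if }t\le4,\\(2m+2,\ 2m+1,\ 3m+2,\ m!)&\text{if }t=5.\end{cases}$$
Put $I_k=2^aa!\,c!/|\rC_{\Sym_k}(L)|$. In $A=B\wr\Sym_k$ we have $|\rC_A(u):\rC_A(L)|=|B|^eI_k$, so Lemma \ref{count}(a) gives $\gamma(Y)\ge3I_k|B|^e$.

For $k=6,\dots,11$ the values of $3I_k$ are $48$, $144$, $288$, $480$, $720$, $6912$, and each satisfies $(3I_k)^3\ge64\,k!$. This inequality then holds for all $k\ge6$, because $k\le3c+2$ and
$$\frac{I_{k+6}}{I_k}=\frac{4(a+1)(a+2)(c+1)(c+2)}{m+1}\ge24(c+1)(c+2)\ge(3c+8)^2\ge(k+6)^2.$$
The case $B=1$ gives \eqref{goal} for $\Alt_k$; for $k=6$ note that $48^3>64\cdot1440$. Finally, $j=3e-k$ equals $3m-t$ if $t\le4$ and $3m+1$ if $t=5$. So $j\ge\max(2,k/8)$ for $k\ge11$.
\end{proof}

We now check that $\beta_{\Sym_5}(u)\le8$ for all $2$-elements $u$, which was used in the Introduction. All periodic points lie in $\Alt_5$, so double transpositions give $8$. If $u$ is a transposition, then $\theta_u(g)=u^{g^{-1}u}u^g$. Three transpositions generate a soluble group, so there are no eventual orbits.

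Let $u=(1234)$. We multiply from left to right and write $\sim$ for conjugacy under $\langle u\rangle$. The map $\theta_u$ sends involutions of $\Alt_5$ to elements of odd order, and an element fixing $5$ generates a soluble group with $u$. The five cycles $(51abc)$ other than $(51432)$ are mapped to elements fixing $5$. The remaining elements of odd order are covered, up to $\sim$, by
$$(51432)\mapsto(153)\sim(135)\mapsto(145)\sim(152),\qquad(125)^{\pm1}\mapsto(13)(25)\mapsto(12534)\sim(51234).$$
So again there are no eventual orbits.

\section{Groups of type $\pL_2(q)$}

Let $S=\pL_2(q)$ with $q=p^f\ge4$, and let $u$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We use the same letters for elements of $S$ and their lifts to $\SL_2(q)$. We work with traces, a method applied to these maps by Bandman, Grunewald and Kunyavski\u\i\ \cite{BGK}. Put
$$\pi(g)=(a,b)=\big((\tr g)^2,(\tr gu)^2\big).$$
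Let $C$ be the centralizer of $u$ in $\PGL_2(q)$. It is dihedral of order $2(q-\eps)$ for $q$ odd, and elementary abelian of order $q$ for $q$ even. By a \emph{cycle of $F$} we mean one counted by $\nu(q)$.

\begin{lemma}\label{trace}
\begin{enumerate}
\item[\rm(a)] We have $\pi\circ\theta_u=F\circ\pi$. Each eventual orbit lies over a cycle of $F$, and over each cycle of $F$ there lies an eventual orbit.
\item[\rm(b)] If $c\in\PGL_2(\overline{\F}_q)$ centralizes $u$ and stabilizes an eventual orbit, then $c^4=1$.
\item[\rm(c)] The eventual orbits over any one cycle of $F$ contribute at least $|C|$ to $\gamma_S(u)$. For $q$ odd there are at most $|C|$ such orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the identity $\tr[X,Y]=(\tr X)^2+(\tr Y)^2+(\tr XY)^2-\tr X\tr Y\tr XY-2$. It shows that $A=g^ug^{-1}$ and $B=g^{-u}g$ have trace $r=R+2$, and then that $g'=\theta_u(g)=AB$ has trace
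$$s'=2a+r^2-ar-2=2+Rb.$$
Use primes for the quantities attached to $g'$. As $u$ inverts $A$ and $B$,
$$R'+2=\tr(A^2B^2)=\tr\big((rA-1)(rB-1)\big)=r^2(s'-2)+2.$$
Therefore
\begin{equation}\label{Rprime}
R'=(R+2)^2Rb,\qquad b'=R'+4-s'^2=R^2ab.
\end{equation}
This proves the first assertion. If $ab=0$ then $\langle u,g\rangle$ is generated by two involutions and so is soluble. Hence eventual orbits lie over cycles of $F$. On such a cycle $R\ne0$, by \eqref{Rprime}.

Conversely, let $(a,b)=(s^2,v^2)$ lie on a cycle of $F$. For $q$ odd, the matrices $g\in\SL_2(q)$ with $\tr g=s$ and $\tr gu=v$ correspond to the solutions of $(g_{11}-g_{22})^2+(g_{12}+g_{21})^2=R$. There are $q-\eps$ of these, so $|\pi^{-1}(a,b)|=2(q-\eps)$ in $S$. For $q$ even there is such a matrix with $g_{11}=g_{12}=(s+v)^{-1}$. In either case, iterating $\theta_u$ leads to an eventual orbit over the cycle.

(b) For $q$ even the centralizer of $u$ has exponent $2$, so let $q$ be odd. For $x$ in the orbit, the matrix $j=xu-ux$ has determinant $-R\ne0$, and $j$, $ju$, $jx$ have trace $0$. So in $\PGL_2(q)$ the group $V=\langle u,j\rangle$ is a four-group and $j$ inverts $x$. The non-soluble group $\langle u,x\rangle$ has trivial centralizer in $\PGL_2(\overline{\F}_q)$, so $j$ is the only element centralizing $u$ and inverting $x$. Now
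$$\theta_u(x)^{ju}=x^{-1}x^uxx^{-u}=\theta_u(x)^{-1}.$$
Hence $V$ depends only on the orbit, and $c$ normalizes it. The normalizer of $V$ is $\Sym_4$, in which the centralizer of $u$ is dihedral of order $8$.

(c) The first assertion follows from (b) and Lemma \ref{count}(b). The second follows from the size of the fibres of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
The displayed bounds follow from Lemma \ref{trace}(c). We show that some cycle of $F$ contains a point $(a,b)$ with $\F_p(a,b)=\F_q$.

Let $\mathcal U$ be the set of pairs of non-zero squares for which $-2R$ is a non-square; this condition comes from \cite{BWW}. On $\mathcal U$ we have $R\ne-2$ and $Rb\ne-2$, so \eqref{Rprime} shows that $F(\mathcal U)\subseteq\mathcal U$. Choose $R\ne-4$ such that $-2R$ generates $\F_q^\times$. The equation $s^2+v^2=R+4$ has $q-\eps\ge8$ solutions, at most four of which have $sv=0$. So some point of $\mathcal U$ generates the field $\F_q$.

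This property passes from $(a,b)\in\mathcal U$ to $(a',b')=F(a,b)$. Indeed, $a$ and $b$ are recovered from $a'$ and $b'$ by extracting the square roots $s'$ of $a'$ and $R+2$ of $R'/(s'-2)$. So the degree of $\F_q$ over $\F_p(a',b')$ is a power of $2$. It is also odd, since this subfield contains the non-square $-2R'$ of $\F_q$. Iterating $F$ now gives the required point.
\end{proof}

We record some cycles for small odd $q$. If $r\in\F_q$ is a root of
$$(r^2-2)(r^3-2r^2-2r+2),$$
then the point $((r-2)^{-2},r^{-2})$ has $R=r-2$, and so is fixed by $F$, by \eqref{Rprime}. Thus $\nu(q)\ge2$ for $q=7,17,25,81$. The cubic is irreducible over $\F_3$, so $\nu(27)\ge3$. For $q=11,19$ a subgroup $\Alt_5$ gives two cycles, one with $a=1$ and one with $a\ne1$. For $q=13$ there are the cycles $\{(10,9)\}$ and $\{(4,9),(12,4)\}$.

\begin{proof}[Proof of Lemma \ref{L2}]
For $S\in\cE$ we have $\gamma(S)\ge2(q-\eps)\nu(q)\ge3^f$. Also $2(q-\eps)\ge48f$ unless $q\in\{11,13,17,19,25,27,81\}$, and for these $q$ the cycles just listed give $\gamma(S)\ge48f$.

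Write $q_i=p_i^{f_i}$, and choose periodic points $z_i$ generating $\F_{q_i}$ as in the last proof. The group $\prod{\rm Gal}(\F_{q_i}/\F_{p_i})$ commutes with $F\times\dots\times F$, and $z=(z_i)$ has trivial stabilizer in it. The stabilizer of the cycle through $z$ is therefore cyclic, of order dividing $\lambda$. So this cycle has at least $\lambda^{-1}\prod f_i$ images.

Over each image lies an eventual orbit in $P=\prod S_i$. Apply Lemma \ref{count}(b) to it, using the product of the groups $C$. By Lemma \ref{trace}(b), applied in each coordinate, $h$ divides $4$. Hence
$$\gamma(P)\ge\Big(\lambda^{-1}\prod f_i\Big)\prod2(q_i-\eps_i).$$
The first factor is at least $1$, so $\lambda\gamma(P)^3\ge\prod8f_i(q_i-1)^3$. Finally, $8(q-1)^3\ge6q(q^2-1)$ for $q\ge11$, and $|\Aut(\pL_2(q))|=fq(q^2-1)$.
\end{proof}

The next lemma supplies subgroups for use in larger groups.

\begin{lemma}\label{stock}
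\begin{enumerate}
\item[\rm(a)] For $q\ge4$ even, $\gamma^*(\pL_2(q))\ge\max(6q,q^2/4)$. Also $\gamma^*(\pL_2(8))\ge72$.
\item[\rm(b)] We have $\mu(\pL_2(7))\ge2$, $\mu(\pL_2(8))\ge3$, and $\mu(L)\ge1$ for $L=\pL_2(11)$, $\pL_2(16)$, $\pL_2(23)$, $\pL_3(3)$.
\item[\rm(c)] Inequality \eqref{goal} holds for $\pL_3(3)$ and for all simple groups $\pL_2(q)\notin\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $y=a/b$, as in \cite[Section 4]{PW}. For $y\notin\F_2$ and $b\ne0$, the map $F$ becomes the permutation $(y,b)\mapsto(y^{-1},y(y+1)^2b^4)$. The non-soluble subgroups of $S$ are subfield subgroups. So if $\F_2(y)=\F_q$, the corresponding eventual orbits generate $S$ together with $u$. By Lemma \ref{trace}(c), each such pair $\{y,y^{-1}\}$ contributes at least $q$ to $\gamma^*(S)$. There are at least $q/4$ pairs, and there are $6$ if $q=16$. If $q=8$ there are three pairs. Each of them gives three cycles, since $F^2$ acts on $b$ by a map $b\mapsto cb^2$. The case $q=4$ is that of $\Alt_5$.

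(b) The groups $\pL_2(8)$ and $\pL_2(16)$ are covered by (a). The groups $\pL_2(7)$ and $\pL_2(23)$ are minimal simple, so Lemma \ref{trace}(c) gives $\mu\ge\nu(q)$. For $q=11$ use the cycle $\{(9,9),(5,3)\}$. Here $b=3$ means that $xu$ has order $6$, so the non-soluble group $\langle u,x\rangle$ is not $\Alt_5$ and must be $\pL_2(11)$.

In $\pL_3(3)$ take $u={\rm diag}(1,-1,-1)$ and
$$x=\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix},\quad c=\begin{pmatrix}1&0&0\\0&1&1\\0&1&-1\end{pmatrix};\quad\text{then}\quad\theta_u(x)=\begin{pmatrix}1&-1&-1\\1&0&1\\1&1&1\end{pmatrix}=cxc^{-1}.$$
As $c^2=u$, the element $x$ is fixed by $\theta_u^4$. The group is minimal simple, so it is generated by $u$ and $x$. Hence the $96$ automorphisms fixing $u$ carry $x$ to $96$ distinct fixed points of $\theta_u^4$.

(c) We have $96^3>64\cdot11232$ for $\pL_3(3)$, $32^3>64\cdot336$ for $\pL_2(7)$, and $\max(6q,q^2/4)^3\ge64fq^3$ for even $q\ge32$ and for $q=4,8$. For $q=16$, the square of $F$ fixes all points with $y\in\F_4\setminus\F_2$. The $12$ values $b\notin\F_4$ then give $12$ further cycles, so $\gamma(\pL_2(16))\ge16\cdot18$, which suffices. The groups $\pL_2(5)$ and $\pL_2(9)$ are alternating.
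\end{proof}

\section{The remaining groups of Lie type}

Let $S$ be of Lie type over $\F_q$, with $q=p^f$. We write $\pL_n^+=\pL_n$ and $\pL_n^-=\pU_n$, and similarly for $\GL$ and $\SL$. Except for the Suzuki and Ree groups, the order formulae \cite[p.~xvi]{Atlas} give
$$|\Aut(S)|\le\eta fq^{\dim S}.$$
Here $\dim S$ is the dimension of the corresponding simple algebraic group. We may take $\eta=6$ for type $D_4$ (twisted or not), $\eta=1$ for types $B_3$ and $C_3$, and $\eta=2$ otherwise. We treat most families by counting points on an orbit of an algebraic group, and then turn to those of small rank. Standard facts used without comment can be found in \cite{MT,Wi}.

\subsection*{Orbits of algebraic groups}

For an involution $u\in\Alt_5$, the $24$ non-trivial periodic points fall into three orbits under $\rC_{\Sym_5}(u)$. Thus $L=\Alt_5$ has elements $u,x_1,x_2,x_3$ with the following property.
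\begin{itemize}
\item[$(*)$] Each $x_i$ is fixed by $\theta_u^4$ and generates $L$ together with $u$, and for $i\ne j$ no automorphism of $L$ fixing $u$ maps $x_i$ to $x_j$.
\end{itemize}
By Lemma \ref{basic}(b), these elements lift to elements of $\SL_2(5)$ with property $(*)$, where now $u^2=-1$. The central product $\SL_2(5)\otimes\SL_2(5)$ also has property $(*)$, for the involution $u\otimes u$ and the elements $x_i\otimes x_j$ with $i<j$. Indeed, $u\otimes u$ and $x_i\otimes x_j$ generate modulo the centre a subdirect subgroup of $\Alt_5\times\Alt_5$ that is not diagonal, and automorphisms fixing $u\otimes u$ preserve the set $\{i,j\}$.

For each prime $p$ we fix a group $L$ and a module $W$ over $\F_p$. If $p\ne5$, let $L=\Alt_5$ and let $W$ be the sum-zero submodule of $\F_p^5$. If $p=5$, let $L=\SL_2(5)\otimes\SL_2(5)$ and $W=\F_5^2\otimes\F_5^2$. In both cases $W$ is absolutely irreducible of dimension $4$ and carries a non-degenerate invariant quadratic form, and the involution $u$ has a fixed space of dimension $2$.

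For a connected linear algebraic group $\mathbf X$ over $\F_q$, put $\delta(\mathbf X)=|\mathbf X(q)|/q^{\dim\mathbf X}$. This depends only on the reductive quotient of $\mathbf X$. If that quotient has rank $r$ and centre of dimension $z$, the order formulae give
$$(1-q^{-1})^r\le\delta(\mathbf X)\le(1+q^{-1})^z.$$

\begin{lemma}\label{lang}
Let $\bG$ be a linear algebraic group over $\F_q$, and let $L\le\bG(q)$ be one of the three groups with property $(*)$ above. Put $\bC=\rC_{\bG}(u)^\circ$, $\bH=\rC_{\bC}(L)$ and $d=\dim\bC-\dim\bH$. Then $\gamma_{\bG(q)}(u)\ge3\rho q^d$, where
$$\rho=\delta(\bC)(1+q^{-1})^{-z}$$
and $z$ is the dimension of the centre of the reductive quotient of $\bH^\circ$. If $\bH$ is connected we may take $\rho=\delta(\bC)/\delta(\bH)$.
\end{lemma}

\begin{proof}
By $(*)$ the three orbits $x_i^{\bC}$ are disjoint and consist of fixed points of $\theta_u^4$. So it is enough to find $\rho q^d$ rational points on each. By the Lang--Steinberg theorem \cite[Chapter 21]{MT}, the $\bC(q)$-orbits on these points correspond to the Frobenius-conjugacy classes of $\bH/\bH^\circ$. A class making up a proportion $\tau$ of that group gives an orbit of size $\tau|\bC(q)|/|\bH'(q)|$, where $\bH'$ is a conjugate of $\bH^\circ$ defined over $\F_q$. The proportions sum to $1$, and $\delta(\bH')\le(1+q^{-1})^z$. The last assertion is the orbit--stabilizer formula.
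\end{proof}

In our applications the last term of the derived series of $\bG(q)$ is a central extension of $S$, and $u$ maps to an involution of $S$. Put $\sigma=3d-\dim S$. By Lemma \ref{basic}, inequality \eqref{goal} then follows from
\begin{equation}\label{test}
\rho^3q^\sigma\ge2.4\,\eta f.
\end{equation}

\begin{lemma}
Inequality \eqref{goal} holds for the simple groups $\pL_n^\pm(q)$ and ${\rm PSp}_n(q)$ with $n\ge4$, and for the simple orthogonal groups of dimension $n=7$ or $n\ge9$.
\end{lemma}

\begin{proof}
For $q$ odd we regard ${\rm PSp}_4(q)$ as $\Omega_5(q)$, and we leave ${\rm PSp}_6(q)$ to the end. Write $n=4m+t$ with $t$ as in the table, and with $m$ even in the last row. Let $L$ act on the natural module as $(W\otimes U)\oplus V_0$, trivially on $U$ and $V_0$, where $\dim U=m$ and $\dim V_0=t$. In the last row $U$ is symplectic. In the other cases with a form, $W\otimes U$ is an orthogonal sum of $m$ copies of $W$. For orthogonal groups $t>0$, so $V_0$ can be chosen to give the required type. Below, $\SO$ denotes the connected orthogonal group.
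\begin{center}\small
\begin{tabular}{llllll}
\hline
$\bG$&$q$&$t$&reductive part of $\bC$&$\bH$, up to finite index&$d-2mt$\\\hline
$\GL_n$&odd&$0,1,2,3$&$\GL_{2m}\times\GL_{2m+t}$&$\GL_m\times\GL_t$&$7m^2+2mt$\\
$\GL_n$&even&$0,1,2,3$&$\GL_{2m}\times\GL_t$&$\GL_m\times\GL_t$&$7m^2+2mt$\\
$\SO_n$&odd&$1,2,3,4$&$\SO_{2m}\times\SO_{2m+t}$&$\SO_m\times\SO_t$&$(7m^2-3m)/2$\\
$\SO_n$&even&$2,4$&$\Sp_{2m-2}\times\Sp_t$&$\mathbf J_m\times\SO_t$&$(7m^2-3m)/2$\\
$\Sp_n$&even&$0,2$&$\Sp_{2m-2}\times\Sp_t$&$\mathbf J_m\times\Sp_t$&$(7m^2+m)/2$\\
$\Sp_n$&odd&$0,2,4,6$&$\Sp_{2m}\times\Sp_{2m+t}$&$\Sp_m\times\Sp_t$&$(7m^2+3m)/2$\\\hline
\end{tabular}
\end{center}
The column for $\bH$ follows from Schur's lemma. The group $\mathbf J_m=\{A\in\GL_m\mid AA^{\sf T}=1\}$ has dimension $\binom m2$, and in characteristic $2$ its reductive quotient is $\Sp_{m-1}$ or $\Sp_{m-2}$. For $q$ odd, $\bC$ is read off from the eigenspaces of $u$. For $q$ even, $u$ has $2m$ Jordan blocks of size $2$, and its centralizer in $\GL_n$ has dimension $(2m)^2+(2m+t)^2$. In $\Sp_n$ and $\SO_n$ it has type $c_{2m}$ in the notation of \cite{AS}, since $e_1+e_5\in W$ is not orthogonal to its image under $(12)(34)$. By \cite[Sections 7, 8]{AS}, its class has dimension $2m(n-2m+1)$ or $2m(n-2m)$ respectively, and its centralizer has the reductive part shown.

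\medskip\noindent\emph{Case} 1: the first two rows. Here $\sigma=5m^2+4mt-t^2+1\ge6$ and $\bH$ is connected. For $q$ even we may take $\rho=\prod_{i=m+1}^{2m}(1-(\pm q)^{-i})$. For $q$ odd there is a further factor $\prod_{i=t+1}^{2m+t}(1-(\pm q)^{-i})$. In both cases $\rho>0.47$, and \eqref{test} holds.

\medskip\noindent\emph{Case} 2: the other rows, with $m\ge2$. For $\SO_n$ we have $\sigma=\frac52m(m-1)+2mt-\binom t2$. In the fifth row the same formula holds with $t+1$ in place of $t$. In the last row $\sigma=\frac52m(m+1)+2mt-\binom{t+1}2$. So always $\sigma\ge9$.

For $q$ odd, each factor of $\bC$ has $\delta\ge\prod_{i\ge1}(1-3^{-i})>0.56$, and $z\le2$; so $\rho>1/6$. For $q$ even, each factor has $\delta\ge\prod_{i\ge1}(1-4^{-i})>0.68$, and $z\le1$; so $\rho>0.3$. Again \eqref{test} holds.

\medskip\noindent\emph{Case} 3: the other rows, with $m=1$. Now $z=0$. For $\SO_5$ and $\Sp_4$ we have $\sigma=2$, and we may assume $q\ge4$, as $\Omega_5(3)\cong\pU_4(2)$. Then $\rho=1$ for $q$ even and $\rho>3/4$ for $q$ odd. For $\SO_7$ and $\Sp_6$ we have $\sigma=3$ and $\eta=1$, with $\rho\ge3/4$ for $q$ even and $\rho>0.56$ for $q$ odd. In each case \eqref{test} holds.

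\medskip\noindent\emph{Case} 4: ${\rm PSp}_6(q)$ with $q$ odd. Take $L=\SL_2(5)$ instead. For $p\ne5$, its faithful irreducible character of degree $6$, which is rational and of symplectic type, gives an absolutely irreducible embedding in $\Sp_6(p)$. For $p=5$ use the orthogonal sum of the natural module and its symmetric cube. Then $\bH$ is finite, and $\bC$ has type $\GL_3$ because $u^2=-1$. So $\sigma=6$ and $\rho>0.56$, and \eqref{test} holds.
\end{proof}

\begin{lemma}
Inequality \eqref{goal} holds for $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$.
\end{lemma}

\begin{proof}
Let $\bG$ be simply connected, of rank $r$, with Lie algebra $\mathfrak g$. A subsystem $A_3$ of long roots gives a subgroup $\SL_4$ with $\SL_4^\pm(q)$ as its group of rational points. Embed $L$ in this by means of $W$. The $\SL_4$-module $\mathfrak g/\mathfrak{sl}_4$ has $n_1$ trivial composition factors, $n_4$ factors $W$ or $W^*$, and $n_6$ factors $\Lambda^2W$, as in the table. All its weights are minuscule or zero, so these numbers are the same as in characteristic $0$.
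\begin{center}
\begin{tabular}{lcccccc}
\hline
&$\dim S$&$n_1$&$n_4$&$n_6$&$\sigma$ ($p$ odd)&$\sigma$ ($p=2$)\\\hline
$F_4$&52&3&4&3&$\ge11$&$\ge17$\\
$E_6$&78&7&8&4&$\ge15$&$\ge24$\\
$E_7$&133&18&16&6&$\ge20$&$\ge35$\\
$E_8$&248&45&32&10&$\ge25$&$\ge52$\\\hline
\end{tabular}
\end{center}
To obtain the last two columns, we bound $\dim\bH$ by the dimension of the fixed space of $L$ on $\mathfrak g$. By Schur's lemma, and since the invariant bilinear form on $W$ is symmetric, the fixed spaces of $L$ on $\mathfrak{sl}_4$ and $\Lambda^2W$ are zero for $p$ odd and have dimension at most $1$ for $p=2$.

Let $p$ be odd. Then $\dim\bH\le n_1$, while counting fixed vectors of the semisimple element $u$ gives $\dim\bC=7+n_1+2n_4+2n_6$. This yields the stated bounds for $\sigma$. Also $\rho\ge((q-1)/(q+1))^r\ge2^{-r}$, and \eqref{test} follows.

Let $p=2$. Then $\dim\bH\le1+n_1+n_6$. The element $u$ is conjugate to $x_\alpha(1)x_\beta(1)$ for orthogonal roots $\alpha,\beta$ of $A_3$. This element is defined over $\mathbb Z$, and in characteristic $0$ its centralizer has dimension $7+n_1+2n_4+4n_6$, the number of its Jordan blocks on the Lie algebra. By upper semicontinuity of fibre dimension, applied to the centralizer group scheme, $\dim\bC$ is at least this number. This yields the last column.

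As $u$ is a non-trivial unipotent element, $\bC$ has rank at most $r-1$. For $F_4$ we get $\rho\ge3^{-3}$. In type $E_r$ our $\SL_4$ is the derived group of a Levi subgroup. Since $L$ is irreducible on $W$, the connected centre of this Levi subgroup is a maximal torus of $\bH$. So $z\le r-3$ and $\rho\ge2^{1-r}(2/3)^{r-3}$. In every case $\rho^3q^\sigma>6f$, which gives \eqref{test}.
\end{proof}

\subsection*{Groups of small rank}

The groups $\pU_3(3)$ and ${}^2F_4(2)'$ are deferred to Section 6, and $\pL_3(2)\cong\pL_2(7)$ and $\pL_3(3)$ have been treated already.

\begin{lemma}
Inequality \eqref{goal} holds for $\pL_3^\pm(q)$ with $q\ge4$, for $G_2(q)$ with $q\ge3$, and for all groups ${\rm P}\Omega_8^\pm(q)$ and ${}^3D_4(q)$.
\end{lemma}

\begin{proof}
\emph{Case} 1: $\pL_3^\pm(q)$ with $q$ odd. In the subgroup $\Omega_3(q)\cong\pL_2(q)$ take an involution $u$ and a periodic point $x\ne1$. The non-soluble group $\langle u,x\rangle$ is absolutely irreducible in dimension $3$. So $x$ has trivial stabilizer in the centralizer $C\cong\GL_2^\pm(q)$ of $u$ in $\PGL_3^\pm(q)$. An element of $C$ stabilizing the eventual orbit of $x$ normalizes $\langle u,x\rangle$. It therefore preserves the invariant quadratic form up to a scalar, and lies in $\PGL_2(\overline{\F}_q)$. Lemmas \ref{trace}(b) and \ref{count}(b) give $\gamma(S)\ge|C|>\frac34q^4$, and $(\frac34q^4)^3\ge128fq^8$ for $q\ge5$.

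\medskip\noindent\emph{Case} 2: $\pL_3^\pm(q)$ and $G_2(q)$ with $q$ even. Let $Z$, $Z^-$ be the centres of two opposite Sylow $2$-subgroups, let $L=\langle Z,Z^-\rangle\cong\pL_2(q)$, and take $1\ne u\in Z$. The unipotent radical $Q$ of the parabolic subgroup $\rN_S(Z)$ centralizes $u$ and has order $q^3$ or $q^5$ respectively. As $\rN_Q(Z^-)=1$, and $L$ has $q$ Sylow $2$-subgroups other than $Z$, we have $|\rN_Q(L)|\le q$. Lemmas \ref{count}(a) and \ref{stock}(a) give $\gamma(S)\ge6|Q|$. This suffices, since $|Q|^3=q^{\dim S+1}$.

\medskip\noindent\emph{Case} 3: types $G_2$ and $D_4$ with $q$ odd. The automorphisms of the octonion algebra that permute the standard units up to sign form a subgroup $L$ of $G_2(q)$. It is a non-split extension of the natural module $E=2^3$ by $\pL_3(2)\cong\pL_2(7)$, and it is absolutely irreducible in dimension $7$. There is an involution $u\in L\setminus E$, obtained by extending the quaternion automorphism $i\leftrightarrow j$, $k\mapsto-k$.

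We claim that $\mu_L(u)\ge1$. Since $\nu(7)\ge2$, Lemma \ref{basic}(b) provides two eventual orbits in $L$ that are inequivalent under $C=\rC_{\Aut(L)}(u)$. Each generates $L$ together with $u$, because $E$ has no proper supplement. If $c\in C$ stabilizes one of them, then $c^4$ acts trivially on $L/E$ by Lemma \ref{trace}(b). It then acts trivially on the absolutely irreducible module $E$, so $c^8=1$. By Lemma \ref{count}(b), the images of each orbit contribute at least $|C|/2$, and the claim follows.

For $S=G_2(q)$ we have $\rC_S(L)=1$, so $\gamma(S)\ge|\rC_S(u)|=q^2(q^2-1)^2$. This suffices for $q\ge5$. For $q=3$, the centralizer of $L$ in $\Aut(S)$ is also trivial, since the centralizer in $S$ of an outer involution has order $1512$, while $|L|=1344$. Thus $\gamma(S)\ge1152$, and $|\Aut(S)|<9\cdot10^6<288^3$.

For type $D_4$, the subgroup $G_2(q)$ acts on the $8$-dimensional orthogonal module (over $\F_{q^3}$ in the case of ${}^3D_4(q)$) with summands of dimensions $7$ and $1$. So the centralizer of $L$ in the full orthogonal group has order $4$, and $\rC_S(L)=1$. For ${}^3D_4(q)$ we get $\gamma(S)\ge|\rC_S(u)|=q^4(q^2-1)(q^6-1)$. For ${\rm P}\Omega_8^\pm(q)$ we take $A={\rm O}_8^\pm(q)$ in Lemma \ref{count}(a); both eigenspaces of $u$ have dimension $4$. In all three cases $\gamma(S)\ge q^4(q^2-1)^4>0.6\,q^{12}$, whose cube exceeds $384fq^{28}$.

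\medskip\noindent\emph{Case} 4: type $D_4$ with $q$ even. Every involution centralizer in $S$ has order at least $q^{10}(q^2-1)$ \cite{AS}. We find a subgroup $L\cong\pL_2(q^3)$ such that $|\rC_S(u)\cap\rN_S(L)|\le q^4(q^2-1)$ for an involution $u\in L$. In ${}^3D_4(q)$ it is provided by the maximal subgroup $\pL_2(q^3)\times\pL_2(q)$ \cite{Kl}.

In $\Omega_8^\pm(q)$ take $L=\Sp_2(q^3)$ inside the stabilizer $\Sp_6(q)$ of a non-singular vector. An element $y\in L$ of order $q^3+1$ or $q^3-1$ has six distinct non-trivial eigenvalues and a non-degenerate fixed plane $V_y$. So $\rC_S(y)=\langle y\rangle\times\Omega(V_y)$, and $|\rC_S(L)|$ divides $|\Omega(V_y)|$. The two choices of $y$ give planes of opposite types. Thus $|\rC_S(L)|$ divides both $q-1$ and $q+1$, and equals $1$. Hence $|\rC_S(u)\cap\rN_S(L)|\le3fq^3\le q^4(q^2-1)$.

It follows that $\gamma(S)\ge q^6\gamma^*(L)$. For $q\ge4$ this is at least $q^{12}/4$, whose cube exceeds $384fq^{28}$. For $q=2$ it is at least $4608$, and $|\Aut(S)|<1.1\cdot10^9<1152^3$.
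\end{proof}

\begin{lemma}
Inequality \eqref{goal} holds for $Sz(q)$ and ${}^2F_4(q)$ with $q\ge8$, and for ${}^2G_2(q)$ with $q\ge27$.
\end{lemma}

\begin{proof}
The automorphism groups have orders less than $fq^5$, $fq^{26}$ and $fq^7$ respectively.

For $S=Sz(q)$ we use a calculation from \cite[Section 5]{PW}, which builds on \cite{BWW}. In the notation used there, the involution $u=T(0,1)$ has centralizer $H$ of order $q^2$ and exponent $4$. Each element outside $\rN_S(H)$ is $H$-conjugate to a unique element $T(a,b)D(k)z$. For each $b\in\F_q\setminus\F_2$ there is an eventual orbit along which $a=0$ and the second parameter alternates between $b$ and $b+1$. So there are $\frac12(q-2)$ eventual orbits, no two of them conjugate under $H$. Involution centralizers are $2$-groups, so the elements of these orbits have trivial stabilizers in $H$. Lemma \ref{count}(b) gives $\gamma(S)\ge\frac12q^2(q-2)$. This suffices, because $q(q-2)^3\ge512f$.

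The group $S={}^2F_4(q)$ contains ${}^2F_4(2)'$, and hence $L=\pL_3(3)$. By \cite{Sh}, elements of order $3$ in $S$ have centralizer ${\rm SU}_3(q)$, and involution centralizers have order at least $q^{10}(q^2-1)$. A Sylow $3$-subgroup $P$ of $L$ is non-abelian of order $27$, so it is absolutely irreducible in the centralizer ${\rm SU}_3(q)$ of its centre. Thus $\rC_S(P)\le P$ and $\rC_S(L)=1$. Since $\mu(L)\ge1$, we get $\gamma(S)\ge q^{10}(q^2-1)$, which suffices.

The group $S={}^2G_2(q)$ contains $L=\pL_2(8)$. This contains a Sylow $2$-subgroup of $S$, which is self-centralizing. So $\rC_S(L)=1$ and $\gamma(S)\ge3|\rC_S(u)|=3q(q^2-1)$, which again suffices.
\end{proof}

\section{Sporadic groups}

\begin{lemma}
Inequality \eqref{goal} holds for the sporadic groups, for ${}^2F_4(2)'$ and for $\pU_3(3)$.
\end{lemma}

\begin{proof}
All data are from the Atlas \cite{Atlas}. In $J_1$ involution centralizers have order $120$, and there are subgroups $\Alt_5$ and $\pL_2(11)$ with centralizers of orders $2$ and $1$. The orbits that they supply in Lemma \ref{count}(a) are distinct, since they generate non-isomorphic groups with $u$. So $\gamma(J_1)\ge180+120>4|\Aut(J_1)|^{1/3}$.

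For each other group $S$ the table gives a simple subgroup $L$, a lower bound $c$ for the orders of all involution centralizers in $S$, an upper bound $z$ for $|\rC_S(L)|$, and an upper bound $m$ for $4|\Aut(S)|^{1/3}$. To find $z$, let $\ell$ be the largest prime dividing $|L|$. For $y\in L$ of order $\ell$ we have $\langle y\rangle\times\rC_S(L)\le\rC_S(y)$. So we take $z$ to be the largest value of $|\rC_S(y)|/\ell$ over elements $y\in S$ of order $\ell$. By Lemma \ref{count}(a), $\gamma(S)\ge\mu(L)c/z$. Using $\mu(\Alt_5)=3$ and Lemma \ref{stock}(b), we find that this is at least $m$ in every row.
\end{proof}

\begin{center}\small
\begin{tabular}{llccc|llccc}
\hline\hline
$S$&$L$&$c$&$z$&$m$&$S$&$L$&$c$&$z$&$m$\\\hline
$\pU_3(3)$&$\pL_2(7)$&96&1&92&$O'N$&$\pL_2(11)$&161280&1&$4\cdot10^4$\\
${}^2F_4(2)'$&$\pL_3(3)$&1536&1&1330&$Co_3$&$\pL_2(11)$&190080&2&$4\cdot10^4$\\
$M_{11}$&$\Alt_5$&48&1&80&$Co_2$&$\pL_2(11)$&$10^6$&1&$2\cdot10^5$\\
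$M_{12}$&$\Alt_5$&192&2&231&$Co_1$&$\pL_2(11)$&$10^8$&6&$7\cdot10^6$\\
$M_{22}$&$\Alt_5$&384&1&385&$Fi_{22}$&$\pL_2(11)$&$10^6$&2&$3\cdot10^5$\\
$M_{23}$&$\pL_2(11)$&2688&1&870&$Fi_{23}$&$\pL_2(11)$&$10^8$&4&$7\cdot10^6$\\
$M_{24}$&$\pL_2(11)$&7680&1&2600&$Fi_{24}'$&$\pL_2(11)$&$10^{11}$&12&$6\cdot10^8$\\
$J_2$&$\pL_2(7)$&240&1&427&$HN$&$\pL_2(11)$&$10^6$&2&$4\cdot10^5$\\
$J_3$&$\pL_2(16)$&1920&1&1870&$Ly$&$\pL_2(11)$&$10^7$&3&$2\cdot10^6$\\
$HS$&$\pL_2(11)$&2880&1&1800&$Th$&$\pL_3(3)$&$10^7$&3&$2\cdot10^6$\\
$McL$&$\pL_2(11)$&40320&1&4900&$J_4$&$\pL_2(23)$&$10^9$&1&$2\cdot10^7$\\
$He$&$\pL_2(16)$&21504&1&8100&$B$&$\pL_2(11)$&$10^{16}$&120&$7\cdot10^{11}$\\
$Ru$&$\pL_3(3)$&116480&4&22000&$M$&$\pL_2(11)$&$10^{26}$&95040&$4\cdot10^{18}$\\
$Suz$&$\pL_2(11)$&161280&1&$4\cdot10^4$&&&&&\\\hline\hline
\end{tabular}
\end{center}

This completes the proof of Lemma \ref{all}, and with it the proofs of Theorems \ref{main} and \ref{simple}.

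By Section 4, a group $\pL_2(p^f)\in\cE$ also satisfies \eqref{goal} as soon as $\nu(p^f)^3\ge11f$, and such factors may then be allowed in Theorem \ref{main}(c). The bound $\kappa^3$ can therefore fail only if the socle of $G/\rR(G)$ has a factor $\pL_2(p^f)\in\cE$ for which $F$ has fewer than $(11f)^{1/3}$ cycles.

\end{document}
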